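\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condition}{Condition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rare events for Cantor target sets in the absence of mixing}
\author{Claude}
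\date{Autonomous unpublished manuscript}

\begin{abstract}
Mantica and Perotti conjectured that, for observables maximised on a Cantor set, the complexity of the target can replace decay of correlations as the source of extreme value laws. We prove a form of this principle for the ternary Cantor set $\CC$. For every ergodic system whose lower recurrence rate exceeds $1-\dim\CC$, the visits to shrinking neighbourhoods of an affine copy of $\CC$ converge to a Poisson process, the convergence being in measure with respect to the position of the copy. No mixing, entropy or smoothness is assumed, and the invariant measure may be singular. The threshold is sharp, and we determine exactly which rotations obey the law. The proof rests on a rigidity phenomenon: for a translation invariant point process, Poissonian pair correlations already force the number of points near $\CC$ to be asymptotically Poisson.
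\end{abstract}

\maketitle

\section{Introduction}

Limit laws for rare events in dynamical systems can be formulated in terms of the times at which an orbit enters a small target, or in terms of the partial maxima of an observable which is large on that target. The two formulations are equivalent \cite{FFT10}, and the book \cite{LFFF16} gives an account of both. For chaotic systems one expects the visits to form a Poisson process in the limit, possibly with clustering, whose strength is measured by the Extremal Index (EI).

The targets shrink to the set $\mathcal M$ on which the observable is maximal. Classically $\mathcal M$ is a point. The theory now also covers countable sets \cite{AFFR17}, curves \cite{CHN21}, subshifts \cite{CCC09} and, under abstract mixing hypotheses, general null sets \cite{HV20}. Cantor sets were studied numerically by Mantica and Perotti \cite{MP16}. Freitas, Freitas, Rodrigues and Soares \cite{FFRS20} then proved extreme value laws for the ternary Cantor set $\CC$ under the maps $mx \bmod 1$, and showed that the EI is less than $1$ exactly when $m$ is a power of $3$. Their work was continued in \cite{FFS21,CFFT25}.

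In all these theorems, the independence in the limit comes from the dynamics. The same is true of methods which avoid rates of mixing by exploiting expansion \cite{Z18} or a mixing factor \cite{A23}. For targets which are intervals, some such input is needed, since irrational rotations do not have exponential hitting times \cite{CF96}. Mantica and Perotti nevertheless observed the exponential law for an irrational rotation when the target is a Cantor set. They conjectured \cite[Section~3]{MP16} that the complexity of the observable takes over the role of decay of correlations. They also proposed that, for singular invariant measures, the law is governed by a generalised Minkowski content. The conjecture is recalled in \cite[Section~3]{FFRS20}. Further simulations, for systems beyond the reach of that paper's methods, appear in \cite[Section~6]{FFRS20}.

We prove that a Cantor target in typical position does replace mixing, for essentially arbitrary dynamics. Let
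\[
\beta=1-\frac{\log 2}{\log 3}=0.369\ldots
\]
be the codimension of $\CC$. Consider any ergodic system, observed in $\R^d$, whose typical orbits need more than $r^{-\beta-\eps}$ steps to return within distance $r$ of their starting point. Let $\mathcal M$ be the preimage of $\CC$ under an affine function. We show that the visits to the neighbourhoods of $\mathcal M$ are asymptotically Poisson, with the generalised Minkowski content as intensity and with EI equal to $1$ (Theorem~\ref{thm:main}). This applies to every ergodic SRB measure of positive entropy, to almost every interval exchange, and to every rotation by an algebraic irrational.

The exponent $\beta$ is sharp. For the rotation by $\alpha$, the law holds if and only if $q^{1/\beta}\|q\alpha\|\to\infty$ (Theorem~\ref{thm:rotations}). The convergence in these results is in measure with respect to the coefficients of the affine function. Some freedom in the position of the target is unavoidable: we exhibit a badly approximable rotation for which the law fails for $\CC$ itself and for its translates (Proposition~\ref{prop:example}). We do not prove convergence for almost every position along the full sequence of levels. Nor do we settle the case of $\CC$ itself under the rotation by $\pi/3$, which was simulated in \cite{FFRS20}. For systems with a translation symmetry, such as skew shifts, we do obtain the law for the fixed set $\CC$ (Theorem~\ref{thm:circle}).

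The main difficulty is that the position of the target provides very little randomness. When $d=1$ there are just two parameters. They control the correlations of pairs of visits, but give no direct access to correlations of higher order. We show that none is needed: for the Cantor set, translation invariance and Poissonian pair correlations imply the full Poisson law (Theorem~\ref{thm:criterion}). The reason is that the translation by $2\cdot3^{-l}$ keeps half of $\CC$ inside $\CC$ and moves the other half out of it, and that there are many scales $l$ to average over. This averaging excludes every dependence among the visits except a parity relation between their ternary digits. The parity relation is then excluded by the carries in ternary addition.

The idea that symmetry and moment conditions may force Poisson behaviour goes back to Davidson's problem on line processes, for which see Papangelou \cite{P74} and the counterexample of Kallenberg \cite{K77}. It also appears, with moments of all orders, in \cite{JRR17}. Our last step is in the spirit of the characterisations of the Poisson law by thinning \cite{M52}, and our second moment computation is the standard one behind Marstrand's projection theorem \cite[Chapter~9]{M95}.

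The paper is organised as follows. Section~\ref{sec:laws} sets up the framework and states the general criterion for a Poisson limit. Section~\ref{sec:results} states the results on dynamical systems. The criterion is proved in Section~\ref{sec:rigidity}, which is the core of the paper. In Section~\ref{sec:absence} we verify its conditions and prove the main theorem. Section~\ref{sec:rotations} treats rotations and shows how clustering appears when the hypotheses fail.

\section{Limit laws for rare events}
\label{sec:laws}

Let $\CC_n$ be the $n$-th stage of the construction of $\CC$. We take its $2^n$ components to be half-open:
\begin{equation}\label{eq:Cn}
\CC_n=\bigcup_w 3^{-n}[2w,2w+1),
\end{equation}
where $w$ runs over the integers in $[0,3^n)$ whose ternary digits are $0$ or $1$. Writing $|\cdot|$ for Lebesgue measure, put
\[
v_n=|\CC_n|^{-1}=(3/2)^n=3^{n\beta}.
\]
The probability measures $\rho_n=v_n\I_{\CC_n}dz$ converge weakly to the Cantor measure $\rho$. An interval of length at most $3^{-l}$ meets at most two components of $\CC_l$, and it follows that
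\begin{equation}\label{eq:frostman}
\rho_n(I)\le 4|I|^{1-\beta}\qquad\text{for all $n$ and all intervals $I$.}
\end{equation}

Let $(\X,\mathcal B,\mu,T)$ be a probability preserving system and let $Y:\X\to\R$ be measurable. As in \cite{MP16,FFRS20}, we use the Cantor ladder $\varphi(z)=\inf\{n\ge0: z\notin\CC_n\}$, and we set
\[
X_j=\varphi\circ Y\circ T^j,\qquad M_N=\max\{X_0,\dots,X_{N-1}\},\qquad U_n=\{X_0>n\}=Y^{-1}(\CC_n).
\]
The exceedances of the level $n$ are counted by
\[
N_n(I)=\#\{j\ge0:\ j/v_n\in I,\ X_j>n\},\qquad I\subset[0,\infty).
\]
In particular $\{M_{\lceil\tau v_n\rceil}\le n\}=\{N_n([0,\tau))=0\}$. For $\lambda\in[0,\infty)^p$ and $k\in\N_0^p$ we write
\[
P_k(\lambda)=\prod_{i=1}^p\e^{-\lambda_i}\frac{\lambda_i^{k_i}}{k_i!}.
\]

\subsection{A criterion for Poisson limits}

We state the criterion for general point processes. It involves the following small modifications of $\CC_n$.

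\begin{definition}
A sequence of Borel sets $B_n\subset\R$ is \emph{admissible of weight} $\kappa>0$ if $B_n\subset\CC_n+h_n$ for some $h_n\to0$, if $|B_n|=\kappa/v_n$, and if normalised Lebesgue measure on $B_n$ converges weakly to $\rho$.
\end{definition}

Let $a$ be a random vector, possibly constant. For each $n$, let $\Xi_n=(\Xi_{n,1},\dots,\Xi_{n,p})$ be point processes on $\R$, defined on the same probability space as $a$. We call the index $i$ the \emph{colour} of a point of $\Xi_{n,i}$. Ordered pairs of distinct points are counted by
\[
\Xi^{(2)}_{n,i,i'}(B\times B')=\Xi_{n,i}(B)\,\Xi_{n,i'}(B')-\I_{i=i'}\,\Xi_{n,i}(B\cap B').
\]
Let $\lambda(a)=(\lambda_1(a),\dots,\lambda_p(a))$ be nonnegative and square integrable. In the two conditions below, $g$ is an arbitrary bounded, continuous, nonnegative function.

\begin{condition}[Inv]
For every sequence $h_n\to0$,
\[
\sup_{|F|\le1}\big|\EE[g(a)F(\Xi_n+h_n)]-\EE[g(a)F(\Xi_n)]\big|\longrightarrow0,
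\]
where $F$ is measurable and $\Xi_n+h$ is obtained by translating all points by $h$.
\end{condition}

\begin{condition}[Pair]
For all admissible sequences $B_n,B_n'$, of weights $\kappa,\kappa'$, and all colours $i,i'$,
\begin{align*}
\lim_{n\to\infty}\EE\big[g(a)\,\Xi_{n,i}(B_n)\big]&=\kappa\,\EE[g(a)\lambda_i(a)],\\
\limsup_{n\to\infty}\EE\big[g(a)\,\Xi^{(2)}_{n,i,i'}(B_n\times B'_n)\big]&\le\kappa\kappa'\,\EE[g(a)\lambda_i(a)\lambda_{i'}(a)].
\end{align*}
\end{condition}

\begin{theorem}\label{thm:criterion}
Assume Conditions {\rm(Inv)} and {\rm(Pair)}. Then, for every $k\in\N_0^p$ and every bounded continuous $g$,
\[
\lim_{n\to\infty}\EE\big[g(a)\,\I\{\Xi_n(\CC_n)=k\}\big]=\EE\big[g(a)P_k(\lambda(a))\big].
\]
\end{theorem}

Nothing is assumed about moments of order three or higher. The proof is given in Section~\ref{sec:rigidity}.

\subsection{Application to systems with a translation symmetry}

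\begin{theorem}\label{thm:circle}
Let $(Y_j)_{j\ge0}$ be pairwise independent and uniformly distributed on $\R/\Z$. Suppose that $(Y_j+h)_{j\ge0}$ has the same law as $(Y_j)_{j\ge0}$ for every $h$. Then the random set $\{j/v_n: Y_j\in\CC_n\}$ converges in distribution to a Poisson process of intensity $1$.
\end{theorem}

\begin{proof}
Fix disjoint bounded intervals $I_1,\dots,I_p\subset[0,\infty)$. Let $\Xi_{n,i}$ consist of all lifts to $\R$ of the $Y_j$ with $j/v_n\in I_i$. Take $a$ constant and $\lambda_i=|I_i|$. Condition (Inv) and the first part of (Pair) are immediate. In the second part, each pair $j\ne j'$ contributes $|B_n||B_n'|$. Two different lifts of the same $Y_j$ contribute only if one of them lies in $B_n$ within $o(1)$ of $\{0,1\}$. The expected number of such lifts tends to $0$ because $\rho$ has no atoms. Hence Theorem~\ref{thm:criterion} applies.
\end{proof}

For example, consider the skew shift $T(x,y)=(x+\alpha,y+x)$ on the torus, with Lebesgue measure and any $\alpha$. Its second coordinates $Y_j=y+jx+\binom j2\alpha$ satisfy the hypotheses. So this zero entropy system obeys the Poisson law for the fixed targets $\{y\in\CC_n\}$. Theorem~\ref{thm:circle} becomes false if $\CC_n$ is replaced by an interval of the same measure; see \cite{M00}.

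\section{Observables maximised on affine copies of the Cantor set}
\label{sec:results}

Let $f:\X\to\R^d$ be measurable. When $\X\subset\R^d$ one may take $f$ to be the inclusion. For $a=(t,s)\in\R^d\times\R$, put
\[
\ell_a(y)=\langle t,y\rangle+s,
\]
and let $U_n^a$, $M_N^a$, $N_n^a$ be the objects of Section~\ref{sec:laws} for $Y=\ell_a\circ f$. For $t\neq0$, the set $\ell_a^{-1}(\CC)$ is an affine copy of $\CC$ if $d=1$, and a Cantor set of parallel hyperplanes if $d\ge2$.

The \emph{lower recurrence rate} of $x$, as seen through $f$, is \cite{BS01,RS10}
\[
\underline R(x)=\liminf_{r\to0}\frac{\log\inf\{j\ge1:\ |f(T^jx)-f(x)|<r\}}{-\log r}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\X,\mathcal B,\mu,T)$ be ergodic and suppose that $\underline R>\beta$ almost everywhere.
\begin{enumerate}
\item[(i)] The limit $\mm(a)=\lim_{n\to\infty} v_n\,\mu(U_n^a)$ exists in $L^1_{\rm loc}(\R^{d+1})$, and $\int\mm(t,s)\,ds=1$ for almost every $t$.
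\item[(ii)] For all disjoint bounded intervals $I_1,\dots,I_p\subset[0,\infty)$ and all $k\in\N_0^p$,
\[
\mu\big(N_n^a(I_i)=k_i\text{ for all }i\big)\longrightarrow P_k\big(\mm(a)|I_1|,\dots,\mm(a)|I_p|\big)\qquad\text{in }L^1_{\rm loc}(\R^{d+1}).
\]
In particular, $\mu(M^a_{\lceil\tau v_n\rceil}\le n)\to\e^{-\tau\mm(a)}$ in the same sense, for every $\tau>0$.
\item[(iii)] For $\mu$-almost every $x$, all $I_i$ and $k$ as above, and all $g\in L^1(\R^{d+1})$,
\[
\int g(a)\,\I\{N_n^a(I_i)(x)=k_i\text{ for all }i\}\,da\longrightarrow\int g(a)\,P_k\big(\mm(a)|I_1|,\dots,\mm(a)|I_p|\big)\,da.
\]
\end{enumerate}
\end{theorem}

The function $\mm$ is the generalised Minkowski content of \cite{MP16}, computed along the sets $\CC_n$. By (i), the exponent in (ii) is the limit of $\lceil\tau v_n\rceil\mu(U_n^a)$, so the EI equals $1$. Since probabilities are bounded, (ii) says that, in any bounded region, the positions $a$ at which the error exceeds $\eps$ have Lebesgue measure tending to $0$. Part (iii) fixes the orbit and varies the target, as in the visiting time statistics for balls studied in \cite{KKP26}.

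The hypothesis on recurrence is known for large classes of systems.

\begin{corollary}\label{cor:examples}
The conclusions of Theorem~\ref{thm:main} hold, with $f$ the inclusion, in each of the following cases.
\begin{enumerate}
\item[(a)] $T$ is a $C^1$ map of a compact submanifold of $\R^d$, and $\mu$ is ergodic with $h_\mu(T)>\beta\max\{\chi,0\}$, where $\chi$ is the largest Lyapunov exponent. This includes every ergodic SRB measure of positive entropy of a $C^2$ diffeomorphism.
\item[(b)] $\X\subset\R^d$, correlations of Lipschitz functions decay faster than any power, and the lower pointwise dimension of $\mu$ exceeds $\beta$ almost everywhere.
\item[(c)] $T$ is a Lebesgue typical interval exchange with a given irreducible permutation, and $\mu$ is Lebesgue measure.
\end{enumerate}
\end{corollary}

Case (b) contains the Gauss map and the nonlinear expanding map simulated in \cite[Section~6.2]{FFRS20}. For rotations we have a complete answer. Let $\|\cdot\|$ denote the distance to $\Z$.

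\begin{theorem}\label{thm:rotations}
Let $T$ be the rotation of $[0,1)$ by an irrational number $\alpha$, let $\mu$ be Lebesgue measure, and let $f(x)=x$. Then conclusion {\rm(ii)} of Theorem~\ref{thm:main} holds if and only if
\begin{equation}\label{eq:dioph}
\lim_{q\to\infty}q^{1/\beta}\|q\alpha\|=\infty .
\end{equation}
\end{theorem}

Here $\mm(t,s)=|t|^{-1}\rho(\ell_a([0,1]))$ for every $\alpha$. Since $1/\beta=2.709\ldots$, Roth's theorem gives \eqref{eq:dioph} for every algebraic irrational. If the denominators of the convergents of $\alpha$ satisfy $q_{l+1}\asymp q_l^{1/\beta}$, then $\underline R=\beta$ almost everywhere and \eqref{eq:dioph} fails. So the strict inequality in Theorem~\ref{thm:main} cannot be relaxed. The dilation parameter cannot be dropped either.

\begin{proposition}\label{prop:example}
In the setting of Theorem~\ref{thm:rotations}, there are a badly approximable number $\alpha$ and a sequence of levels $n\to\infty$ along which
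\[
\mu\big(M^{(1,s)}_{\lceil\tau v_n\rceil}\le n\big)\longrightarrow1\qquad\text{for all $s\in\R$ and $\tau>0$.}
\]
\end{proposition}

\section{Poisson statistics from pair correlations}
\label{sec:rigidity}

This section proves Theorem~\ref{thm:criterion}. In Section~\ref{subsec:limit} we record the digits of the points at randomly chosen scales and pass to a limit. In Section~\ref{subsec:isolated} we show that a point which a translation separates from a group of other points is independent of that group. In Section~\ref{subsec:free} we deduce that the digits of all points are jointly independent. In Section~\ref{subsec:counts} we identify the law of the number of points.

\subsection{A limiting point process on digit sequences}
\label{subsec:limit}

Put
\[
E=\{0,1,3,4\},\qquad E^-=E-1=\{-1,0,2,3\},\qquad E^+=E+1=\{1,2,4,5\},
\]
and let $\A=\{-2,-1,\dots,6\}$. The elements of $E$ are the numbers with two ternary digits, each equal to $0$ or $1$. Let
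\[
\Omega_K=\A^K\times E^{\N},\qquad\Omega=\bigcup_{K\ge0}\Omega_K .
\]
For $u\in\A^K$ let $[u]=\{u\}\times E^\N$, and let $\nu$ be the $\sigma$-finite measure on $\Omega$ with $\nu([u])=4^{-K}$.

We consider point processes $\xi$ on $\Omega\times\{1,\dots,p\}$ which have finitely many points over each $\Omega_K$. A point is thus a sequence of \emph{letters} $\omega_1,\omega_2,\dots$ together with a colour. For $D\subset\A$, let $\xi_D$ be obtained by keeping the points with $\omega_1\in D$ and \emph{erasing their first letter}. It is a point process on the same space. We write $\xi_b$ for $\xi_{\{b\}}$.

\begin{theorem}\label{thm:rigidity}
Let $\lambda\in[0,\infty)^p$, regarded as a measure on the set of colours. Assume that:
\begin{enumerate}
\item[(S1)] the law of $\xi$ is invariant under permutations of finitely many coordinates of $\Omega$;
\item[(S2)] $(\xi_{-2},\xi_{-1},\dots,\xi_5)$ has the same law as $(\xi_{-1},\xi_0,\dots,\xi_6)$;
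\item[(S3)] $\xi$ has mean measure $\nu\otimes\lambda$, and its second factorial moment measure is at most $(\nu\otimes\lambda)^{\otimes2}$.
\end{enumerate}
Then the variables $W_i=\xi(E^\N\times\{i\})$ are independent and Poisson, with means $\lambda_i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, assuming Theorem~\ref{thm:rigidity}]
Let $L=\lfloor n/4\rfloor$. The integers $w$ in \eqref{eq:Cn} are those of the form
\begin{equation}\label{eq:w}
w=\sum_{l=0}^{L-1}w_l9^l+9^Lw',
\end{equation}
where $w_l\in E$ and $w'\in[0,3^{n-2L})$ has ternary digits $0$ or $1$. Let $(l_1,\dots,l_L)$ be an ordering of $\{0,\dots,L-1\}$. For $u\in\A^K$ with $K\le L$, let $B_n(u)$ be the union of the intervals $3^{-n}[2w,2w+1)$, where $w$ is given by \eqref{eq:w} with $w_{l_1}=u_1,\dots,w_{l_K}=u_K$, and with $w'$ and the other $w_l$ ranging as before.

Since $\A$ is a complete set of residues modulo $9$, the sets $B_n(u)$, $u\in\A^K$, are disjoint. We have $B_n(\emptyset)=\CC_n$ and $B_n(u)=\bigcup_{b\in E}B_n(ub)$. Increasing $u_1$ by $1$ translates $B_n(u)$ by $2\cdot9^{l_1}3^{-n}=O(3^{-n/2})$, an amount which does not depend on $u$.

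Changing the $w_l$ moves an interval by only $O(3^{-n/2})$, and $w'$ is unconstrained. Hence $B_n(u)$ is admissible of weight $4^{-K}$, however the orderings are chosen for each $n$. Consequently the limits in (Inv) and (Pair), for these translations and these sets, hold uniformly in the ordering.

Now choose the ordering uniformly at random, independently of $(a,\Xi_n)$. By (Pair), each of the countably many variables $\Xi_{n,i}(B_n(u))$ is bounded in $L^2$ for large $n$. So any subsequence has a further subsequence along which these variables, together with $a$, converge jointly in distribution. The limits are integers satisfying the same additivity relations as the cylinders $[u]$. They are therefore the values $\xi([u]\times\{i\})$ of a point process $\xi$.

For almost every $a$, the conditional law of $\xi$ given $a$ satisfies (S1)--(S3) with $\lambda=\lambda(a)$. Indeed, each property is a countable family of relations involving finitely many cylinders, and can be checked after integration against $g(a)$. Property (S1) comes from the random ordering, and (S2) from (Inv). Property (S3) follows from (Pair), by uniform integrability for the first moments and by Fatou's lemma for the second. Theorem~\ref{thm:rigidity} now identifies every subsequential limit of $(a,\Xi_n(\CC_n))$.
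\end{proof}

For the rest of this section, $\xi$ satisfies (S1)--(S3). The symbol $D$ denotes one of the sets $E^-,E,E^+$, unless stated otherwise. Moving the first coordinate to position $K+1$ shows, by (S1), that $\xi_E$ and $\xi$ have the same joint law on cylinders of length $K$. Together with (S2), this gives
\begin{equation}\label{eq:samelaw}
\xi_D\overset{d}{=}\xi .
\end{equation}

\subsection{Frequencies and isolated points}
\label{subsec:isolated}

The \emph{frequency} of a tuple $S=(\omega^1,\dots,\omega^r)$ of elements of $\Omega$ is the probability measure on $E^r$ given by
\[
\pi_S=\lim_{L\to\infty}\frac1L\sum_{l=1}^L\delta_{(\omega^1_l,\dots,\omega^r_l)},
\]
when the limit exists. It is unchanged by erasing or permuting finitely many coordinates. We call $S$ \emph{free} if $\pi_S$ is uniform. By (S3) and the strong law of large numbers, almost surely
\begin{equation}\label{eq:pairs}
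\text{every point of $\xi$, and every pair of distinct points of $\xi$, is free.}
\end{equation}
In particular, distinct points remain distinct sequences when the first letter is erased. The points of $\xi_D$ can be enumerated measurably, so it has countably many tuples. A tuple is \emph{chosen from} $\xi_D$ if it is selected as a measurable function of $\xi_D$.

\begin{lemma}\label{lem:letters}
Almost surely, every finite tuple of points of $\xi$ has a frequency. If $S$ is chosen from $\xi_{E+j}$, where $j\in\{-1,0,1\}$, then, conditionally on $\xi_{E+j}$, the erased first letters of $S$, each decreased by $j$, have law $\pi_S$.
\end{lemma}

\begin{proof}
List the finitely many points over $\Omega_K$ in uniformly random order. Given their number, the columns of letters with indices $l>K$ form an exchangeable sequence, by (S1). De Finetti's theorem gives the first assertion.

For the second we may take $j=0$, by (S2). List in uniformly random order the points with $\omega_1\in E$ and $\omega_l\in E$ for all $l>K$. Condition on their number, their colours and their columns $2,\dots,K$. Then the columns $1,K+1,K+2,\dots$ are exchangeable. By de Finetti's theorem, the conditional law of column $1$, given all the others, is the frequency. This proves the assertion when we condition on the restriction of $\xi_E$ to $\Omega_{K-1}$, for tuples in that restriction. These restrictions generate increasing $\sigma$-algebras whose union generates $\sigma(\xi_E)$, so we may let $K\to\infty$.
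\end{proof}

The next lemma is where the large number of scales is used.

\begin{lemma}\label{lem:isolated}
Let $b\in\{-1,\dots,5\}\setminus D$. Then
\begin{equation}\label{eq:meanindep}
\EE[\,\xi_b\mid\xi_D\,]=\tfrac14\,\nu\otimes\lambda .
\end{equation}
Almost surely, if $S$ is a tuple of points of $\xi$ with first letters in $D$, and $\omega$ is a point with first letter $b$, then $\pi_{(S,\omega)}$ is the product of $\pi_S$ and the uniform measure on $E$.
\end{lemma}

\begin{proof}
By (S2), it suffices to prove \eqref{eq:meanindep} for $D=E$ and all $b\in\A\setminus E$. Let $F$ be a bounded function of the values of $\xi_E$ on coloured cylinders of length $K$. Let $B=[u]\times\{i\}$ with $u\in\A^K$. For $l>K+1$, let $V_l$ be the number of points of colour $i$ with $(\omega_2,\dots,\omega_{K+1})=u$, with $\omega_l=b$, and with all other letters in $E$. The transposition of the coordinates $1$ and $l$ leaves $F$ unchanged and turns $\xi_b(B)$ into $V_l$. Hence
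\[
\EE[F\,\xi_b(B)]=\EE[F\,V_l]\qquad\text{for all }l>K+1 .
\]
The $V_l$ count points in disjoint sets, because $b\notin E$. By (S3), they have mean $c=4^{-K-1}\lambda_i$, variance at most $c$, and nonpositive covariances. So their averages converge to $c$ in $L^2$, and $\EE[F\,\xi_b(B)]=c\,\EE F$. Since $K$ is arbitrary, \eqref{eq:meanindep} follows.

Now fix $\xi_D$. By the strong law of large numbers, the set of $\omega\in\Omega$ for which the product formula fails for some tuple $S$ of $\xi_D$ is $\nu$-null. By \eqref{eq:meanindep}, it almost surely contains no point of $\xi_b$.
\end{proof}

\subsection{The absence of dependent tuples}
\label{subsec:free}

Let $\eps(b)$ be the last ternary digit of $b\in E$, so that $\eps(0)=\eps(3)=0$ and $\eps(1)=\eps(4)=1$. Call a tuple $S$ \emph{even} if $\eps(b_1)+\dots+\eps(b_r)$ is even for $\pi_S$-almost every $(b_1,\dots,b_r)$.

Two unordered pairs, each consisting of two distinct points, are \emph{equivalent} if together they form an even quadruple. This means that their sequences $\eps(\omega_l)+\eps(\omega'_l)\bmod 2$ agree on a set of density one, so it is an equivalence relation. By \eqref{eq:pairs}, different equivalent pairs have no point in common.

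The following lemma uses the carries: three steps in the last ternary digit amount to one step in the preceding digit.

\begin{lemma}\label{lem:classes}
Almost surely, every equivalence class of pairs of points of $\xi$ is finite.
\end{lemma}

\begin{proof}
Say that a pair \emph{lies in} $D$ if both its first letters belong to $D$. Say that it is \emph{matched} if its first letters are congruent modulo $3$. Almost surely, the following hold for every class and each of the three sets $D$.
\begin{enumerate}
\item[(a)] If infinitely many pairs of the class lie in $D$, then each letter of $D$ is a first letter in infinitely many of them.
\item[(b)] If one pair of the class which lies in $D$ is matched, then all its pairs which lie in $D$ are matched.
\end{enumerate}
Both follow from Lemma~\ref{lem:letters}, because the classes of $\xi_D$ are countable in number and are determined by $\xi_D$. For (a), choose one point from each pair. By \eqref{eq:pairs}, the first letters of these points are conditionally pairwise independent and uniform on $D$, and Chebyshev's inequality applies. For (b), apply Lemma~\ref{lem:letters} to the even quadruple formed by two pairs of the class.

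Suppose that the lemma is false. By \eqref{eq:samelaw}, with positive probability we can choose from $\xi_{E^-}$ a pair $Q$ whose class in $\xi_{E^-}$ is infinite. By Lemma~\ref{lem:letters} and \eqref{eq:pairs}, with positive probability its first letters are moreover $-1$ and $2$. We work on this event, and consider the class of $Q$ in $\xi$.

The pair $Q$ is matched. By (a) and (b) for $E^-=\{-1,0,2,3\}$, infinitely many pairs of the class have both first letters in $\{0,3\}$. These pairs are matched and lie in $E$. By (a) and (b) for $E=\{0,1,3,4\}$, infinitely many pairs of the class have both first letters in $\{1,4\}$. These pairs are matched and lie in $E^+$. By (a) and (b) for $E^+=\{1,2,4,5\}$, some pair $Q'$ of the class has first letters $5,2$ or $5,5$.

Thus $Q\cup Q'$ is an even quadruple of distinct points, with first letters
\[
(-1,2,5,2)\qquad\text{or}\qquad(-1,2,5,5).
\]
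In the first case exactly one of these letters is outside $E^-$. In the second case exactly one is outside $E^+$. By Lemma~\ref{lem:isolated}, one coordinate of $\pi_{Q\cup Q'}$ is uniform and independent of the other three. This is impossible for an even quadruple.
\end{proof}

\begin{proposition}\label{prop:free}
Almost surely, every finite tuple of distinct points of $\xi$ is free. Consequently, given $\xi_D$, the erased first letters are independent and uniform on $D$.
\end{proposition}

\begin{proof}
The second statement follows from the first and Lemma~\ref{lem:letters}. Suppose that the first is false. Let $r$ be the least size for which non-free tuples occur with positive probability. Then $r\ge3$ by \eqref{eq:pairs}. By \eqref{eq:samelaw}, with positive probability we can choose such a tuple $S$ from $\xi_E$. All its proper subtuples are free.

If exactly one first letter of $S$ belonged to $\{1,4\}=E\setminus E^-$, then Lemma~\ref{lem:isolated} with $D=E^-$ would make $S$ free. By Lemma~\ref{lem:letters}, it follows that $\pi_S$ almost surely gives no mass to the vectors with $\sum_i\eps(b_i)=1$.

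Under $\pi_S$, any $r-1$ of the digits $\eps_i=\eps(b_i)$ are independent and uniform. Expanding their joint law in the characters of $(\Z/2\Z)^r$, we see that it has the form
\[
2^{-r}\big(1+\theta(-1)^{\eps_1+\dots+\eps_r}\big).
\]
This vanishes when $\sum_i\eps_i=1$, so $\theta=1$. Therefore $S$ is even, and the digit pattern $(1,1,0,\dots,0)$ has positive mass.

By Lemma~\ref{lem:letters} again, with positive probability $\xi$ contains an even $r$-tuple with two first letters in $\{1,4\}$ and the other $r-2$ in $\{0,3\}$. We now apply (S2). With positive probability, $\xi$ contains an even $r$-tuple with two first letters in $\{2,5\}$, hence outside $E$, and the other $r-2$ in $E$. For a suitable $K$, this remains true if we also require all letters beyond position $K+1$ to lie in $E$.

For $l>K$, let $H_l$ be the event that $\xi$ contains an even $r$-tuple consisting of $r-2$ points over $\Omega_K$ and of two points for which $l$ is the only position beyond $K$ carrying a letter outside $E$. Moving the first coordinate to position $l$, we get $\inf_l\PP(H_l)>0$ from (S1). Hence, with positive probability, infinitely many $H_l$ occur. There are only finitely many points over $\Omega_K$, so the same $r-2$ points are then used for infinitely many $l$. The pairs which complete them to even tuples are all different and all equivalent. This contradicts Lemma~\ref{lem:classes}.
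\end{proof}

\subsection{The law of the number of points}
\label{subsec:counts}

The last step uses the letter $2$. It lies outside $E$, but it shares one of the translates $E^\pm$ with each letter of $E$.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
For $b\in\A$, let $W^b\in\N_0^p$ be the vector with entries $W^b_i=\xi_b(E^\N\times\{i\})$. Thus $W=\sum_{b\in E}W^b$. To avoid confusion with a power, write $V$ for the vector $W^b$ with $b=2$. For $z\in[0,1]^p$ we use the notation $z^W=\prod_iz_i^{W_i}$, and we put $\Psi(z)=\EE z^W$. We claim that
\begin{equation}\label{eq:key}
\EE[W_i\,z^{V}]=\lambda_i\,\EE[z^{V}]\qquad\text{for all }z\in[\tfrac12,1]^p .
\end{equation}

For any $D'\subset\A$ and $l\ge2$, let $V_l(D')\in\N_0^p$ count, by colour, the points with $\omega_1\in D'$, with $\omega_l=2$, and with all other letters in $E$. Set
\[
Z_M(D',z)=\frac1M\sum_{l=2}^{M+1}z^{V_l(D')} .
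\]
By (S1), the pair $(W,V_l(E))$ has the law of $(W,V)$. By (S2), $V_l(E^\pm)$ has the law of $V_l(E)$. Hence
\begin{equation}\label{eq:average}
\EE[W_i\,z^{V}]=\EE[W_i\,Z_M(E,z)],\qquad \EE Z_M(E^\pm,z)=\EE z^V .
\end{equation}

Fix a sign, let $D'=E\cap E^\pm$, and let $D$ be $E$ or $E^\pm$. The set $D'$ contains two of the four letters of $D$. Different values of $l$ involve different points. So, by Proposition~\ref{prop:free}, the variables $z^{V_l(D')}$ are independent given $\xi_D$, with conditional means $((1+z)/2)^{V_l(D)}$. Thus
\[
\big\|Z_M(D',z)-Z_M\big(D,\tfrac{1+z}2\big)\big\|_2\le M^{-1/2}\qquad(z\in[0,1]^p).
\]
Comparing the two choices of $D$, we obtain
\begin{equation}\label{eq:close}
\|Z_M(E,z)-Z_M(E^\pm,z)\|_2\le2M^{-1/2}\qquad(z\in[\tfrac12,1]^p).
\end{equation}

Each $b\in E$ lies outside one of the sets $E^\pm$, which we call $D_b$. Namely, $0,3\notin E^+$ and $1,4\notin E^-$. The variable $Z_M(D_b,z)$ is a function of $\xi_{D_b}$, and $W_i^b\in L^2$ by (S3). So \eqref{eq:close}, \eqref{eq:meanindep} and \eqref{eq:average} give
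\[
\EE[W^b_i\,Z_M(E,z)]=\EE[W^b_i\,Z_M(D_b,z)]+O(M^{-1/2})=\frac{\lambda_i}4\,\EE z^V+O(M^{-1/2}).
\]
Summing over $b\in E$ and letting $M\to\infty$ proves \eqref{eq:key}.

We now compute both sides of \eqref{eq:key} in terms of $\Psi$. For each $b\in E$, one of the sets $E^\pm$ contains both $b$ and $2$. By \eqref{eq:samelaw} and Proposition~\ref{prop:free}, the pair $(W^b,V)$ is therefore obtained by distributing a copy of $W$ independently and uniformly among four boxes, and looking at two of them. That is,
\[
\EE\big[y^{W^b}z^V\big]=\Psi\Big(\frac{2+y+z}4\Big).
\]
It follows that $\EE z^V=\Psi(\frac{3+z}4)$ and $\EE[W_i^bz^V]=\frac14(\partial_i\Psi)(\frac{3+z}4)$. Summing over $b\in E$, we see that \eqref{eq:key} reads $\partial_i\Psi=\lambda_i\Psi$ on $[\frac78,1]^p$. Since $\Psi(1,\dots,1)=1$, we get
\[
\Psi(z)=\exp\Big(\sum_i\lambda_i(z_i-1)\Big)
\]
on that cube, and hence on $[0,1]^p$ by analyticity.
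\end{proof}

\section{The absence of clustering for targets in typical position}
\label{sec:absence}

We first verify the conditions of Theorem~\ref{thm:criterion} for random affine images of arbitrary finite sets which satisfy an energy bound. We then derive this bound from the recurrence rate. The letter $C$ denotes constants independent of $n$.

\subsection{Verification of Conditions (Inv) and (Pair)}

\begin{proposition}\label{prop:arrays}
For each $n$, let $(y_{n,j})_{j\in J_n}$ be a random family of at most $Cv_n$ points in a fixed bounded subset of $\R^d$, and let $J_n=J_{n,1}\sqcup\dots\sqcup J_{n,p}$. Suppose that, almost surely, $v_n^{-1}\sum_{j\in J_{n,i}}\delta_{y_{n,j}}$ converges weakly to a deterministic measure $m_i$. Suppose also that
\begin{equation}\label{eq:energy}
\lim_{\delta\to0}\limsup_{n\to\infty}\ \EE\Bigg[v_n^{-2}\sum_{\substack{j\ne j'\\|y_{n,j}-y_{n,j'}|<\delta}}|y_{n,j}-y_{n,j'}|^{-\beta}\Bigg]=0 .
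\end{equation}
Then $\lambda_i(a)=\lim_nv_n\,m_i(\ell_a^{-1}\CC_n)$ exists in $L^2_{\rm loc}(\R^{d+1})$. Moreover, for all $g\in L^1(\R^{d+1})$ and $k\in\N_0^p$,
\[
\int g(a)\,\PP\Big(\#\{j\in J_{n,i}:\ell_a(y_{n,j})\in\CC_n\}=k_i\text{ for all }i\Big)\,da\longrightarrow\int g(a)P_k(\lambda(a))\,da .
\]
\end{proposition}

\begin{proof}
Let $m=\sum_im_i$. Apply weak convergence to the kernels $\min\{R,|y-y'|^{-\beta}\}$. The terms $j=j'$ contribute $O(R/v_n)$, and by \eqref{eq:energy} the others are bounded in mean, uniformly in $R$. Hence
\begin{equation}\label{eq:finiteenergy}
\iint|y-y'|^{-\beta}\,dm(y)\,dm(y')<\infty .
\end{equation}

Fix a nonnegative $\psi\in C_c(\R^{d+1})$. For $y\ne y'$, put $e=(y-y')/|y-y'|$. The image of the measure $\psi(a)\,da$ under $a\mapsto(\ell_a(y),\ell_a(y'))$ has density
\[
H(y,y',z,z')=\frac1{|y-y'|}\int_{e^\perp}\psi\big(t,z-\langle t,y\rangle\big)\,dt^\perp,\qquad t=\frac{z-z'}{|y-y'|}\,e+t^\perp .
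\]
If $d=1$, the integral means evaluation at $t^\perp=0$. The function $H$ is continuous on $\{y\ne y'\}$, is at most $C|y-y'|^{-1}$, and vanishes unless $|z-z'|\le C|y-y'|$. For measures $\sigma,\sigma'$ on $\R$, put
\[
K_{\sigma,\sigma'}(y,y')=\iint H(y,y',z,z')\,d\sigma(z)\,d\sigma'(z').
\]
Let $\sigma_n,\sigma'_n$ be normalised Lebesgue measure on admissible sets $B_n,B_n'$ of weights $\kappa,\kappa'$. By \eqref{eq:frostman}, they give mass at most $C|I|^{1-\beta}$ to each interval $I$. Therefore
\begin{equation}\label{eq:kernel}
K_{\sigma_n,\sigma'_{n'}}(y,y')\le C|y-y'|^{-\beta}.
\end{equation}
As $n,n'\to\infty$, these kernels converge to $K_{\rho,\rho}$, uniformly on compact subsets of $\{y\ne y'\}$.

Let $\lambda_{n,i}(a)=v_nm_i(\ell_a^{-1}\CC_n)$. By \eqref{eq:finiteenergy}, \eqref{eq:kernel} and dominated convergence,
\[
\int\psi\,\lambda_{n,i}\,\lambda_{n',i'}\,da=\iint K_{\rho_n,\rho_{n'}}\,dm_i\,dm_{i'}\longrightarrow\iint K_{\rho,\rho}\,dm_i\,dm_{i'} .
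\]
So $(\lambda_{n,i})_n$ is a Cauchy sequence in $L^2_{\rm loc}$, and the last integral equals $\int\psi\lambda_i\lambda_{i'}\,da$.

Now let $a$ be independent of the points $y_{n,j}$, with a continuous, compactly supported density $\psi_0$. Set $\Xi_{n,i}=\sum_{j\in J_{n,i}}\delta_{\ell_a(y_{n,j})}$. Given a bounded continuous $g\ge0$, take $\psi=g\psi_0$. Translating $\Xi_n$ by $h$ amounts to replacing $s$ by $s+h$. So the supremum in (Inv) is at most $\int|\psi(t,s-h_n)-\psi(t,s)|\,da$, which tends to $0$.

For the first part of (Pair), let $H_1(y,z)=\int\psi(t,z-\langle t,y\rangle)\,dt$, which is continuous. Then
\[
\EE[g(a)\,\Xi_{n,i}(B_n)]=\kappa\,\EE\Big[v_n^{-1}\sum_{j\in J_{n,i}}\int H_1(y_{n,j},z)\,d\sigma_n(z)\Big]\longrightarrow\kappa\iint H_1\,d\rho\,dm_i .
\]
The limit equals $\kappa\int\psi\lambda_i\,da$, because $\int\psi\lambda_{n,i}\,da=\iint H_1\,d\rho_n\,dm_i$. For the second part,
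\[
\EE\big[g(a)\,\Xi^{(2)}_{n,i,i'}(B_n\times B_n')\big]=\kappa\kappa'\,\EE\Bigg[v_n^{-2}\sum_{\substack{j\in J_{n,i},\,j'\in J_{n,i'}\\j\ne j'}}K_{\sigma_n,\sigma_n'}(y_{n,j},y_{n,j'})\Bigg].
\]
Split the kernel by a continuous cutoff supported in $\{|y-y'|<\delta\}$ and equal to $1$ near the diagonal. The part away from the diagonal converges, by the weak convergence of the empirical measures. The part near the diagonal is negligible as $\delta\to0$, by \eqref{eq:kernel}, \eqref{eq:energy} and \eqref{eq:finiteenergy}. So the limit is
\[
\kappa\kappa'\iint K_{\rho,\rho}\,dm_i\,dm_{i'}=\kappa\kappa'\int\psi\lambda_i\lambda_{i'}\,da .
\]

Theorem~\ref{thm:criterion} now gives the conclusion for the test function $\psi_0$. Such functions span a dense subspace of $L^1$, and probabilities are bounded, so the conclusion holds for every test function in $L^1$.
\end{proof}

\subsection{From recurrence rates to limit laws}

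\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $q\in\N$, let $\gamma=\beta+1/q$ and
\[
G_q=\big\{x:\ |f(x)|\le q\ \text{ and }\ |f(T^jx)-f(x)|\ge q^{-1}j^{-1/\gamma}\text{ for all }j\ge1\big\}.
\]
These sets increase with $q$. Since $\underline R>\beta$ almost everywhere, their union has full measure. We first fix $G=G_q$ and count only the visits made from $G$.

\smallskip
\emph{Step 1: one orbit.} Let $y_j=f(T^jx)$ and $J_{n,i}=\{j: j/v_n\in I_i,\ T^jx\in G\}$. Put $m_G=f_*(\mu|_G)$. By Birkhoff's theorem, for almost every $x$ and every choice of the intervals, the empirical measures in Proposition~\ref{prop:arrays} converge to $|I_i|\,m_G$.

If $j<j'$ belong to $J_n$ and $y_j,y_{j'}$ lie in one ball of radius $r$, then $j'-j\ge(2qr)^{-\gamma}$. All indices are at most $Cv_n$, so such a ball contains at most $1+Cv_nr^\gamma$ of the points. Centring the balls at $y_j$ and summing over dyadic radii, we get
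\[
\sum_{j'\ne j:\ |y_j-y_{j'}|<\delta}|y_j-y_{j'}|^{-\beta}\le Cv_n\delta^{\gamma-\beta},
\]
uniformly in $x$ and $j\in J_n$. This gives \eqref{eq:energy}. Letting $n\to\infty$ in the same count, we also get $m_G(B(y,r))\le Cr^\gamma$.

Thus Proposition~\ref{prop:arrays} applies, both for almost every fixed $x$ and for $x$ random with law $\mu$. The limit $\mm_G(a)=\lim_nv_n\mu(G\cap U_n^a)$ exists in $L^2_{\rm loc}$, and $\lambda_i=|I_i|\mm_G$. For fixed $x$, this is the analogue of (iii) for the visits made from $G$.

\smallskip
\emph{Step 2: two orbits.} Let $\Phi_n(a)$ be the $\mu$-probability that the vector of numbers of visits made from $G$ equals $k$. Let $\Phi(a)=P_k(\mm_G(a)|I_1|,\dots,\mm_G(a)|I_p|)$. Step~1 gives $\int g\Phi_n\to\int g\Phi$ for all $g\in L^1$.

Now take two independent points with law $\mu$, and form the union of the two families, with $2p$ colours. Pairs of points from different orbits contribute to the expectation in \eqref{eq:energy} at most
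\[
C\iint_{|y-y'|<\delta}|y-y'|^{-\beta}\,dm_G\,dm_G\le C\delta^{\gamma-\beta}.
\]
So Proposition~\ref{prop:arrays} applies again and gives $\int g\Phi_n^2\to\int g\Phi^2$. Expanding the square, we find $\int g(\Phi_n-\Phi)^2\to0$. This is the analogue of (ii) for the visits made from $G$.

\smallskip
\emph{Step 3: removing $G$.} For all $t$ and $y$,
\begin{equation}\label{eq:fubini}
\int\I_{\CC_n}(\langle t,y\rangle+s)\,ds=v_n^{-1}.
\end{equation}
Hence $\int v_n\,\mu(U_n^{(t,s)}\setminus G)\,ds=\mu(\X\setminus G)$ for all $t$ and $n$. It follows that $v_n\mu(U_n^a)$ converges in $L^1_{\rm loc}$ to the increasing limit $\mm=\lim_q\mm_{G_q}$. For $t$ in a bounded set, the functions $v_n\mu(G\cap U_n^{(t,s)})$ vanish outside a fixed bounded set of $s$. So \eqref{eq:fubini} also gives $\int\mm_G(t,s)\,ds=\mu(G)$ for almost every $t$. This proves (i).

Finally, let $\tau$ be an upper bound for the intervals $I_i$. For given $x$ and $t$, consider the set of $s$ for which a visit from outside $G$ occurs at some time $j\le\tau v_n$. By \eqref{eq:fubini}, its measure is at most
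\[
v_n^{-1}\#\{j\le\tau v_n:\ T^jx\notin G\}.
\]
This tends to $\tau\mu(\X\setminus G)$, almost surely and in mean. Letting $q\to\infty$ in the conclusions of Steps 1 and 2 proves (iii) and (ii).
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) We adapt the argument given in \cite{V09} for expanding measures. Let $R_n(x,\eps)$ be the first return time of $x$ to its Bowen ball of length $n$ and radius $\eps$. For an ergodic measure of a continuous map of a compact metric space, \cite{DW04} and \cite[Theorem~A]{V09} give
\[
\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log R_n(x,\eps)=h_\mu(T)\qquad\text{almost everywhere.}
\]
Choose $\chi'>\max\{\chi,0\}$ with $h_\mu(T)>\beta\chi'$. Then choose $l\in\N$ and $\eps_0>0$ such that the function $\phi(x)=\sup_{B(x,\eps_0)}\log^+\|DT^l\|$ satisfies $\int\phi\,d\mu<l\chi'$.

For almost every $x$ and all large $n$ we have $\sum_{j<n}\phi(T^jx)<nl\chi'$. So the sum over some residue class of $j$ modulo $l$ is less than $n\chi'$. Follow the orbit in blocks of length $l$ starting at the times in this class. We find that, for $\eps\le\eps_0$, the Bowen ball contains $B(x,c\,\eps\,\e^{-n\chi'})$, where $c=\max\{1,\sup\|DT\|\}^{-2l}$. The Riemannian and Euclidean distances are comparable, so $\underline R\ge h_\mu(T)/\chi'>\beta$.

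For an SRB measure of a $C^2$ diffeomorphism, $h_\mu(T)$ is the sum of the positive Lyapunov exponents \cite{LS82}. It is therefore at least $\chi$, and the hypothesis holds whenever $h_\mu(T)>0$.

(b) Under this mixing assumption, $\underline R$ equals the lower pointwise dimension at almost every point where the latter is positive \cite{RS10}.

(c) Almost every interval exchange is ergodic, by the theorem of Masur and Veech, and satisfies $\underline R=1$ almost everywhere \cite{KM08}.
\end{proof}

\section{Irrational rotations and the appearance of clustering}
\label{sec:rotations}

\subsection{The Diophantine threshold}

\begin{proof}[Proof of Theorem~\ref{thm:rotations}]
\emph{Sufficiency.} Lebesgue measure satisfies \eqref{eq:finiteenergy}. So Steps 1 and 2 of the proof of Theorem~\ref{thm:main} apply with $G=[0,1)$, once \eqref{eq:energy} is checked for a single orbit. Since $|T^jx-T^{j'}x|\ge\|(j-j')\alpha\|$, it is enough to show that
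\begin{equation}\label{eq:rotsum}
\frac1N\sum_{\substack{1\le j\le N\\\|j\alpha\|<\delta}}\|j\alpha\|^{-\beta}\le C\delta^{1-\beta}+o(1)\qquad\text{as }N\to\infty .
\end{equation}
Let $q$ be the largest denominator of a convergent of $\alpha$ with $q\le N$, and put $\eta=\|q\alpha\|$. On the circle, the points $j\alpha$ with $0\le j\le N$ are $\eta$-separated, and any $q$ consecutive ones are $\frac1{2q}$-separated.

Splitting $[1,N]$ into at most $2N/q$ blocks of length at most $q$, we get
\[
\#\{1\le j\le N:\|j\alpha\|<r\}\le10Nr\qquad\text{for }r\ge1/q .
\]
So the terms with $\|j\alpha\|\ge1/q$ contribute at most $C\delta^{1-\beta}$ to \eqref{eq:rotsum}. There are at most $10N/q$ other terms. By $\eta$-separation they contribute at most
\[
\frac2N\sum_{1\le i\le10N/q}(i\eta)^{-\beta}\le\frac{20}{q\,\eta^\beta},
\]
which tends to $0$ by \eqref{eq:dioph}.

\smallskip
\emph{Necessity.} Suppose that $\|q\alpha\|\le Aq^{-1/\beta}$ for infinitely many $q$, and that (ii) holds. For each such $q$, define $n$ by $3^{-n-1}<8\|q\alpha\|\le3^{-n}$. Then $q/v_n\le(24A)^\beta$, so we may assume that $q/v_n$ converges to some $u\ge0$.

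Along a further subsequence, the convergence in (ii) holds for almost every $a$, simultaneously for all $k$ and all intervals with rational endpoints. Fix such an $a=(t,s)$ with $t\in[\frac32,2]$ and $s\in[-\frac25,-\frac1{10}]$. Then $\ell_a^{-1}([0,1])\subset(0,1)$ and $\mm(a)=1/t$. The set $U_n=U^a_n$ consists of intervals of length $3^{-n}/t\ge4\|q\alpha\|$. Hence
\[
\mu(U_n\setminus T^{-q}U_n)\le\tfrac14\,\mu(U_n).
\]

Let $\eps>0$ be a small rational number. The probability that the orbit visits $U_n\cap T^{-q}U_n$ at some time $j<\eps v_n$ is at least
\[
\mu\big(N^a_n([0,\eps))\ge1\big)-\tfrac14\lceil\eps v_n\rceil\,\mu(U_n)\longrightarrow1-\e^{-\eps/t}-\frac\eps{4t}\ge\frac\eps4 .
\]
On this event there are visits to $U_n$ at both times $j$ and $j+q$. For large $n$, the two rescaled times lie in $[0,\eps)\cup[u-\eps,u+2\eps]$. The part of this set in $[0,\infty)$ is covered by at most two disjoint rational intervals of total length at most $5\eps$. By (ii), the probability of at least two visits in these intervals has a limit which is $O(\eps^2)$. For small $\eps$ this is a contradiction.
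\end{proof}

\subsection{A rotation compatible with the ternary structure}

In \cite{FFRS20}, clustering arises when an expanding map is compatible with the self-similarity of $\CC$. A rotation can be compatible with it too, through the ternary expansion of its angle. The clustering is then strong enough to destroy the limit law.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\alpha=\sum_{k\ge0}3^{-2^k}$. Shallit \cite{S79} proved that this number has bounded partial quotients. Let $l$ be a large power of $2$, and let $n=\lfloor 7l/5\rfloor$. Then $\|3^l\alpha\|\le2\cdot3^{-l}$. Since $7\beta/5<0.52$, for all $j<\tau v_n$ we have
\[
\|3^lj\alpha\|\le2\tau\,3^{-0.48\,l}\le3^{l-n},
\]
provided $l$ is large enough.

Suppose that $T^jx+s\in\CC_n$ for one of these $j$. Multiplication by $3^l$ maps $\CC_n$ into $\CC_{n-l}$ modulo $1$. Hence $3^l(x+s)$ lies within $3^{l-n}$ of $\CC_{n-l}$ modulo $1$. This condition does not involve $j$, and the set of $x$ which satisfy it has measure at most $3(2/3)^{n-l}$. This bound tends to $0$ as $l\to\infty$.
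\end{proof}

\begin{thebibliography}{99}

\bibitem{A23} M. Auer, \emph{Poisson limit theorems for systems with product structure}, arXiv:2301.09736.

\bibitem{AFFR17} D. Azevedo, A. C. M. Freitas, J. M. Freitas and F. B. Rodrigues, \emph{Extreme value laws for dynamical systems with countable extremal sets}, J. Stat. Phys. 167 (2017); arXiv:1606.03029.

\bibitem{BS01} L. Barreira and B. Saussol, \emph{Hausdorff dimension of measures via Poincar\'e recurrence}, Comm. Math. Phys. 219 (2001), 443--463.

\bibitem{CHN21} M. Carney, M. Holland and M. Nicol, \emph{Extremes and extremal indices for level set observables on hyperbolic systems}, Nonlinearity 34 (2021); arXiv:1909.04748.

\bibitem{CCC09} J.-R. Chazottes, Z. Coelho and P. Collet, \emph{Poisson processes for subsystems of finite type in symbolic dynamics}, Stoch. Dyn. 9 (2009); arXiv:0804.2550.

\bibitem{CF96} Z. Coelho and E. de Faria, \emph{Limit laws of entrance times for homeomorphisms of the circle}, Israel J. Math. 93 (1996), 93--112.

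\bibitem{CFFT25} R. Couto, A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{A functional limit theorem for a dynamical system with an observable maximised on a Cantor set}, arXiv:2504.12534.

\bibitem{DW04} T. Downarowicz and B. Weiss, \emph{Entropy theorems along times when $x$ visits a set}, Illinois J. Math. 48 (2004), 59--69.

\bibitem{FFRS20} A. C. M. Freitas, J. M. Freitas, F. B. Rodrigues and J. V. Soares, \emph{Rare events for Cantor target sets}, Comm. Math. Phys. 378 (2020); arXiv:1903.07200.

\bibitem{FFS21} A. C. M. Freitas, J. M. Freitas and J. V. Soares, \emph{Rare events for product fractal sets}, J. Phys. A 54 (2021).

\bibitem{FFT10} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{Hitting time statistics and extreme value theory}, Probab. Theory Related Fields 147 (2010), 675--710.

\bibitem{HV20} N. Haydn and S. Vaienti, \emph{Limiting entry and return times distribution for arbitrary null sets}, Comm. Math. Phys. 378 (2020); arXiv:1904.08733.

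\bibitem{JRR17} \'E. Janvresse, E. Roy and T. de la Rue, \emph{Poisson suspensions and Sushis}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017); arXiv:1509.07802.

\bibitem{K77} O. Kallenberg, \emph{A counterexample to R. Davidson's conjecture on line processes}, Math. Proc. Cambridge Philos. Soc. 82 (1977), 301--307.

\bibitem{KM08} D. H. Kim and S. Marmi, \emph{The recurrence time for interval exchange maps}, Nonlinearity 21 (2008), 2201--2210.

\bibitem{KKP26} M. Kirsebom, P. Kunde and T. Persson, \emph{Visiting time statistics}, arXiv:2608.01453.

\bibitem{LS82} F. Ledrappier and J.-M. Strelcyn, \emph{A proof of the estimation from below in Pesin's entropy formula}, Ergodic Theory Dynam. Systems 2 (1982), 203--219.

\bibitem{LFFF16} V. Lucarini et al., \emph{Extremes and Recurrence in Dynamical Systems}, Wiley, 2016.

\bibitem{MP16} G. Mantica and L. Perotti, \emph{Extreme value laws for fractal intensity functions in dynamical systems: Minkowski analysis}, J. Phys. A 49 (2016); arXiv:1512.07383.

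\bibitem{M00} J. Marklof, \emph{The $n$-point correlations between values of a linear form}, Ergodic Theory Dynam. Systems 20 (2000), 1127--1172.

\bibitem{M95} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{M52} P. A. P. Moran, \emph{A characteristic property of the Poisson distribution}, Proc. Cambridge Philos. Soc. 48 (1952), 206--207.

\bibitem{P74} F. Papangelou, \emph{The conditional intensity of general point processes and an application to line processes}, Z. Wahrsch. Verw. Gebiete 28 (1974), 207--226.

\bibitem{RS10} J. Rousseau and B. Saussol, \emph{Poincar\'e recurrence for observations}, Trans. Amer. Math. Soc. 362 (2010); arXiv:0807.0970.

\bibitem{S79} J. Shallit, \emph{Simple continued fractions for some irrational numbers}, J. Number Theory 11 (1979), 209--217.

\bibitem{V09} P. Varandas, \emph{Entropy and Poincar\'e recurrence from a geometrical viewpoint}, Nonlinearity 22 (2009); arXiv:0809.2938.

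\bibitem{Z18} R. Zweim\"uller, \emph{Hitting times and positions in rare events}, arXiv:1810.10381.

\end{thebibliography}

\end{document}
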